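\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Entropy of generic rational maps]{Entropy of generic rational maps of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational maps, topological entropy, dynamical degrees, Schubert varieties}
\subjclass[2020]{37F80, 32H50, 37B40, 14M15}

\begin{abstract}
We prove the Gromov--Yomdin entropy formula for an arbitrary dominant rational self-map of a flag variety, after composition with any automorphism in an open set of density one. For projective space, when a single degree is the largest, we obtain a hyperbolic measure of maximal entropy for almost every automorphism.
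\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $k\ge1$ and $f$ be a dominant rational self-map of $X$. The $j$-th dynamical degree of $f$ is
$$\lambda_j(f)=\lim_{n\to\infty}\big\|(f^n)^*|_{H^{2j}(X)}\big\|^{1/n}.$$
If $f$ is a morphism, then by Gromov \cite{Gr1} and Yomdin \cite{Yo},
\[\tag{$*$}\htop(f)=\log\max_j\lambda_j(f).\]
Friedland \cite{Fr} conjectured such a formula for rational maps, and Dinh and Sibony \cite{DS} proved the inequality $\le$. Guedj \cite{Gu} showed that equality fails for the map $(z,w)\mapsto(z^d,w+1)$ of $\PP^2$, whose two largest dynamical degrees are equal. He conjectured that if a single dynamical degree is the largest, then $(*)$ holds and there is a unique measure of maximal entropy, which is mixing, hyperbolic and describes the distribution of saddle periodic points. See \cite{LZ} for recent work on this conjecture.

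It remains to ask whether $(*)$ holds for generic maps. A standard way to make $f$ generic while keeping its singularities and its action on cohomology is to compose it with an automorphism. In this sense, $(*)$ holds for generic birational maps of $\PP^2$ by Bedford--Diller \cite{BD} and Dujardin \cite{Du}, and for a class of generic birational maps of $\PP^k$ by De Th\'elin--Vigny \cite{dTV}. The closest earlier result is due to Vigny \cite{Vi}. He constructs a hyperbolic measure of maximal entropy for generic rational maps of $\PP^k$ under two assumptions: a single degree is the largest, and the indeterminacy set satisfies an extra condition, for instance that it lies in a hyperplane. Our first theorem needs neither assumption, and our second theorem needs only the first.

From now on $X$ is the quotient of a connected semisimple complex group $G$ by a parabolic subgroup. For $g\in G$, we call $f_g=g\circ f$ a \emph{twist} of $f$. Let $M_j$ be the matrix of $f_*$ on $H_{2j}(X)$ in the Schubert basis, $\rho_j$ its spectral radius, and $\rho=\max_j\rho_j$. The entries of $M_j$ are nonnegative integers, so $M_j$ is the adjacency matrix of a directed graph. Let $S_j$ be the shift space of two-sided paths in this graph. A subset of $G$ has \emph{density one} if it fills a proportion tending to $1$ of large balls, for the Haar measure (see \S\ref{sec:proof1}).

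\begin{theorem}\label{main1}
There is an open subset $\mathcal U\subset G$ of density one such that the following holds for every $g\in\mathcal U$.
\begin{enumerate}
\item We have $(f_g^n)^*=(f^*)^n$ on $H^*(X)$ for all $n\ge1$, and
$$\htop(f_g)=\log\max_j\lambda_j(f_g)=\log\rho.$$
\item For each $j$, there is a continuous shift-equivariant embedding $\pi_j$ of $S_j$ into the space of two-sided orbits of $f_g$. These orbits avoid the indeterminacy and critical sets, and are uniformly hyperbolic with $j$ expanding directions.
\item The sets $\pi_j(S_j)$ are disjoint. Their union contains every periodic orbit and carries the natural extension of every invariant measure.
\end{enumerate}
\end{theorem}

For $X=\PP^k$, the matrix $M_j$ is the $j$-th degree $d_j$ of $f$, and $S_j$ is the full shift on $d_j$ symbols. This gives the following.

\begin{corollary}\label{cor}
Let $X=\PP^k$ and $g\in\mathcal U$. Then $f_g$ has exactly $\sum_jd_j^n$ points of period dividing $n$. The $d_j^n$ points with $j$ expanding directions equidistribute to a mixing hyperbolic measure $\mu^{(j)}$ of entropy $\log d_j$. The ergodic measures of maximal entropy are the $\mu^{(j)}$ with $d_j=\rho$.
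\end{corollary}

Thus on $\mathcal U$ the measure of maximal entropy is unique exactly when a single degree is the largest. For example, the Cremona involution $[x_0^{-1}:\dots:x_k^{-1}]$ has $d_j=\binom kj$. For odd $k$, its twists by $\mathcal U$ have two ergodic measures of maximal entropy.

Our second result concerns almost every twist.

\begin{theorem}\label{main2}
\begin{enumerate}
\item For $g$ outside a countable union of proper subvarieties of $G$, we have $(f_g^n)^*=(f^*)^n$ on $H^*(X)$ for all $n\ge1$.
\item Suppose that for some $l$ we have $\rho_j<\rho$ for all $j\ne l$ and $\|M_l^n\|=O(\rho^n)$. Then for $g$ outside a pluripolar subset of $G$, the map $f_g$ has an ergodic hyperbolic measure $\mu$ with $l$ positive Lyapunov exponents and
$$h_\mu(f_g)=\htop(f_g)=\log\rho.$$
\end{enumerate}
\end{theorem}

The condition $\|M_l^n\|=O(\rho^n)$ is automatic on $\PP^k$. For birational maps of $\PP^k$ and the group $H^2$, part (1) is due to Cantat, D\'eserti and Xie \cite{CDX}.

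We leave two points open. When the largest degree is repeated, we prove $(*)$ on $\mathcal U$, but not for almost every $g$. Outside $\mathcal U$, we do not prove that $\mu$ is mixing or unique.

Let us sketch the argument for $X=\PP^k$.

Take a diagonal matrix $t$ with widely separated eigenvalues. Every point $x$ has an index $j$ such that $x$ is near the attracting $j$-plane of $t$ and $t^{-1}x$ is near the repelling plane of codimension $j$. If $f$ is in general position, the index cannot increase along an orbit of $f_t$. It stays equal to $j$ only near one of $d_j$ points. This produces the shift spaces. The construction is an algebraic counterpart of the fitted diffeomorphisms of Shub and Sullivan \cite{SS}, with the Bruhat decomposition in place of a handle decomposition.

To pass from an open set of twists to almost all twists, we use plurisubharmonicity in $g$. This strategy, and the use of a contracting linear map to produce the open set, are found in \cite{BD,dTV,Vi}. Here it is applied to a single rational function of $g$, which measures how closely orbits approach the singularities of $f$. The outcome is a bound on the average logarithmic distance to the singularities. The entropy criterion of \cite[Theorem 1]{dTV} requires this average to converge to its value for the limit measure. We show that boundedness is enough.

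\section{Preliminary}

\subsection{Notations}\label{sec:not}
Fix a maximal torus $T$ and opposite Borel subgroups $B,B^-$ containing it, with unipotent radicals $U,U^-$. Let $W$ be the set of $T$-fixed points of $X$. For $w\in W$, set $X_w=\overline{Bw}$, $X^w=\overline{B^-w}$ and $\ell(w)=\dim X_w=k-\dim X^w$. The classes $[X_w]$ form a basis of $H_*(X)$, and the $[X^w]$ form the dual basis.

Each $w$ has a $T$-stable open neighborhood $V_w$, a translate of the big cell, with coordinates
$$(\xi_w,\eta_w):V_w\xrightarrow{\ \sim\ }\C^{\ell(w)}\times\C^{k-\ell(w)}.$$
Here $Bw=\{\eta_w=0\}$ and $B^-w=\{\xi_w=0\}$. The torus acts diagonally, by positive roots on $\xi_w$ and by negative roots on $\eta_w$. For $t\in T$, put
$$\epsilon(t)=\max_{\alpha>0}|\alpha(t)|^{-1}.$$
In the sup norm, $|t\eta|\le\epsilon(t)|\eta|$ and $|t^{-1}\xi|\le\epsilon(t)|\xi|$.

Fix an equivariant embedding $X\subset\PP^N$, and let $\omega$ be the Fubini--Study form, representing the hyperplane class. Write $f=[F_0:\dots:F_N]$ with homogeneous polynomials $F_i$ and $F_0|_X\ne0$. Choose a homogeneous multiple $P$ of $F_0$, nonzero on $X$, which vanishes on the critical set of $f$. Put $H=X\cap\{P=0\}$. Then $f$ is a local biholomorphism outside $H$. We write $\|F(x)\|$ and $\|P(x)\|$ for the norms of the values at a unit vector representing $x$. Thus
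\begin{equation}\label{eq:PF}
\|P(x)\|\le C\|F(x)\|,\qquad \|P(x)\|\le C\dist(x,H).
\end{equation}
When we replace $f$ by $g_2fg_1$, we replace $F$ by $g_2Fg_1$ and $P$ by $P\circ g_1$. The inequalities \eqref{eq:PF} remain true with another constant.

\subsection{Intersection numbers}
We use Kleiman's transversality theorem \cite{Kl} and the following form of B\'ezout's inequality.

\begin{lemma}\label{bezout}
Let $Z_1,\dots,Z_m$ be effective cycles on a flag variety, whose codimensions add up to its dimension. Then their supports have at most $[Z_1]\cdots[Z_m]$ isolated common points.
\end{lemma}

\begin{proof}
An isolated common point is a proper intersection, so it persists when the $Z_i$ are translated by group elements near $1$. General translates meet in at most $[Z_1]\cdots[Z_m]$ points.
\end{proof}

Let $\Gamma=\Gamma_f\subset X\times X$ be the graph of $f$. The matrix $M_j=M_j(f)$ has entries
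$$m_{vw}=[\Gamma]\cdot[X_v\times X^w],\qquad \ell(v)=\ell(w)=j.$$
Since $G$ is connected, $M_j(f_g)=M_j$.

\begin{lemma}\label{sub}
For all $g$ and $n$, we have $M_j(f_g^n)\le M_j^n$ entry by entry. In particular $\lambda_j(f_g)\le\rho_j$.
\end{lemma}

\begin{proof}
A general translate $g_1X_v\times g_2X^w$ meets the graph of $f_g^n$ in $M_j(f_g^n)_{vw}$ points, and the corresponding orbits $(x_0,\dots,x_n)$ avoid $H$. These orbits are isolated solutions in $X^{n+1}$ of the conditions $x_0\in g_1X_v$, $(x_i,x_{i+1})\in\Gamma_{f_g}$, $x_n\in g_2X^w$. The intersection number of these conditions is $(M_j^n)_{vw}$. Apply Lemma \ref{bezout}.
\end{proof}

\subsection{Entropy}
Orbits are always required to avoid the indeterminacy set. The topological entropy is defined by counting separated orbits. An invariant measure is an invariant Borel probability measure giving no mass to the indeterminacy set. For such a measure, \cite{Gu}, \cite{DS} and Lemma \ref{sub} give
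\begin{equation}\label{eq:upper}
h_\mu(f_g)\le\htop(f_g)\le\log\max_j\lambda_j(f_g)\le\log\rho.
\end{equation}

We also need a theorem of De Th\'elin \cite[Corollaire 3]{dT}.

\begin{theorem}\label{dethelin}
Let $\phi$ be a dominant rational self-map of $X$ with $\lambda_l(\phi)>\lambda_j(\phi)$ for all $j\ne l$. Let $\mu$ be an ergodic invariant measure of entropy $\log\lambda_l(\phi)$. Suppose that the logarithm of the distance to the union of the indeterminacy and critical sets is $\mu$-integrable. Then $\mu$ has $l$ positive and $k-l$ negative Lyapunov exponents.
\end{theorem}

\subsection{Reparametrizations}
For a $C^r$ map $u$, let $\|u\|_r$ be the largest sup norm of its derivatives of orders $1,\dots,r$. The next statement is the Yomdin--Gromov lemma; see \cite{Yo}, \cite[\S3]{Gr2} and \cite{Bu}.

\begin{theorem}\label{yomdin}
Let $u:[0,1]^a\to\R^b$ be a $C^r$ map with $\|u\|_r\le A$, where $A\ge1$. Then the preimage of the unit ball is covered by the images of at most $C(a,b,r)A^{a/r}$ maps $\tau:[0,1]^a\to[0,1]^a$ of class $C^r$ with $\|\tau\|_r\le1$ and $\|u\circ\tau\|_r\le1$.
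\end{theorem}

\section{Strongly contracting twists}

This section describes the orbits of $f_t$ when $\epsilon(t)$ is small.

\subsection{Degeneration of the diagonal}
We say that $g\in G$ is \emph{$\delta$-contracting} if for every $x\in X$ there is $w\in W$ with
\begin{equation}\label{eq:label}
\dist(x,X_w)<\delta,\qquad\dist(g^{-1}x,X^w)<\delta.
\end{equation}
This is an open condition on $g$. The next lemma is a form of Brion's degeneration of the diagonal \cite{Br}.

\begin{lemma}\label{diag}
Let $\delta>0$. If $\epsilon(t)$ is small enough, then $t$ is $\delta$-contracting.
\end{lemma}

\begin{proof}
Let $\epsilon(t_n)\to0$, and let $Z$ be a limit in the Chow variety of the graphs $\{(y,t_ny)\}$. The $n$-th graph is stable under $(u,t_nut_n^{-1})$ for all $u\in G$. We have $t_nut_n^{-1}\to1$ for $u\in U^-$, and $t_n^{-1}ut_n\to1$ for $u\in U$. Hence $Z$ is stable under $U^-\times U$, and is a combination of the varieties $X^v\times X_w$. Their classes are linearly independent and $Z$ is homologous to the diagonal. So $Z=\sum_wX^w\times X_w$. The lemma follows since convergence of effective cycles implies Hausdorff convergence of their supports.
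\end{proof}

\subsection{General position}\label{sec:gp}
Put $\Sigma=\Gamma\cap(H\times X)$, so that $\dim\Sigma<k$. We say that $f$ is \emph{in general position} if for all $v,w\in W$,
\begin{equation}\label{eq:gp}
\begin{aligned}
\dim\Gamma\cap(X_v\times X^w)&\le\ell(v)-\ell(w),\\
\dim\Sigma\cap(X_v\times X^w)&<\ell(v)-\ell(w),
\end{aligned}
\end{equation}
and the first intersection is transverse when $\ell(v)=\ell(w)$. Here $\dim\emptyset=-\infty$. By Kleiman's theorem, $g_2fg_1$ is in general position for $(g_1,g_2)$ in a dense Zariski open subset $\mathcal O$ of $G\times G$. Moreover
\begin{equation}\label{eq:conj}
f_{g_1gg_2}=g_1\circ(g_2fg_1)_g\circ g_1^{-1}.
\end{equation}

Until \S\ref{sec:proof1}, assume that $f$ is in general position. For $\ell(v)=\ell(w)$, the first projection identifies $\Gamma\cap(X_v\times X^w)$ with
$$E_{vw}=\{x\in Bv\smallsetminus H:\ f(x)\in B^-w\}.$$
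Indeed, \eqref{eq:gp} excludes $\Sigma$ and the boundaries of the cells. The sets $E_{vw}$ are disjoint and $\#E_{vw}=m_{vw}$. We regard $E_{vw}$ as the set of edges from $v$ to $w$.

Let $e\in E_{vw}$. Transversality says that
$$\zeta_e(x)=\big(\eta_v(x),\,\xi_w(f(x))\big)$$
is a system of local coordinates centered at $e$. Choose a small $r_0>0$ and disjoint compact neighborhoods $O_e\subset V_v\smallsetminus H$ of the points $e$, such that $f(O_e)\subset V_w$ and $\zeta_e$ identifies $O_e$ with the closed polydisc $D$ of radius $r_0$. On $O_e$ we write
$$\xi_v(x)=\varphi_e(\zeta_e(x)),\qquad\eta_w(f(x))=\psi_e(\zeta_e(x)).$$
Let $C_0\ge1$ bound all the maps $\varphi_e,\psi_e$ and their derivatives on $D$.

\subsection{A monotone index}
By compactness, every small enough $\delta>0$ has the following property.

(a) Let $(x,y)\in\Gamma$ with $\dist(x,X_v)<\delta$ and $\dist(y,X^w)<\delta$. Then $\ell(w)\le\ell(v)$. If equality holds, then $x\in O_e$ for some $e\in E_{vw}$.

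Let $g$ be $\delta$-contracting. Order $W$ arbitrarily, and let $w(x)$ be the first element satisfying \eqref{eq:label}. This is a Borel function of $x$.

\begin{lemma}\label{mono}
Let $(x_i)$ be an orbit of $f_g$ and $w_i=w(x_i)$. Then $\ell(w_{i+1})\le\ell(w_i)$. If equality holds, then $x_i\in O_e$ for an edge $e$ from $w_i$ to $w_{i+1}$.
\end{lemma}

\begin{proof}
Apply (a) to the point $(x_i,f(x_i))=(x_i,g^{-1}x_{i+1})$.
\end{proof}

\subsection{Coding by paths}

\begin{proposition}\label{coding}
Suppose that $C_0\epsilon(t)<\min(r_0,1/2)$.
\begin{enumerate}
\item For every path $(e_i)\in S_j$, there is a unique two-sided orbit $(x_i)$ of $f_t$ with $x_i\in O_{e_i}$. It depends continuously on the path.
\item These orbits are uniformly hyperbolic with $j$ expanding directions.
\item $M_j(f_t^n)=M_j^n$ for all $j$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $z_i=\zeta_{e_i}(x_i)$. We read the equation $x_{i+1}=tf(x_i)$ in the chart of the vertex common to $e_i$ and $e_{i+1}$. The resulting system is
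\begin{equation}\label{eq:fix}
z_i=\big(t\,\psi_{e_{i-1}}(z_{i-1}),\ t^{-1}\varphi_{e_{i+1}}(z_{i+1})\big),\qquad i\in\Z.
\end{equation}
The right side maps $D^\Z$ into itself and is $\frac12$-Lipschitz for the sup norm. So there is a unique solution. If two paths agree on $[-n,n]$, then their values of $z_0$ differ by at most $2^{1-n}r_0$. This gives continuity.

(2) Consider an orbit of tangent vectors, with coordinates $(\dot\xi_i,\dot\eta_i)$ at $x_i$. Then
$$\dot z_i=(\dot\eta_i,t^{-1}\dot\xi_{i+1}),\qquad
\dot\xi_i=d\varphi_{e_i}(\dot z_i),\qquad
\dot\eta_{i+1}=t\,d\psi_{e_i}(\dot z_i).$$
With $a_i=|\dot\xi_i|$ and $b_i=2C_0|\dot\eta_i|$, we get
$$\max(a_i,b_{i+1})\le\tfrac12\max(b_i,a_{i+1}).$$
Hence $a_i\ge b_i$ implies $a_{i+1}\ge2a_i$ and $a_{i+1}\ge2b_{i+1}$. Likewise $b_{i+1}\ge a_{i+1}$ implies $b_i\ge2b_{i+1}$ and $b_i\ge2a_i$. This is the cone criterion for uniform hyperbolicity.

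(3) Let $e_0,\dots,e_{n-1}$ be a path from $v$ to $w$. Solve \eqref{eq:fix} for $0\le i<n$, with the first component of $z_0$ and the second component of $z_{n-1}$ set equal to $0$. Again there is a unique solution, and it lies in the interior of $D^n$. It gives an isolated point of $\Gamma_{f_t^n}\cap(X_v\times X^w)$. Different paths give different points, as the $O_e$ are disjoint. So $M_j(f_t^n)\ge M_j^n$ by Lemma \ref{bezout}. Lemma \ref{sub} gives the opposite inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{sec:proof1}
First let $f$ be in general position and $g=t$ with $\epsilon(t)$ small. Proposition \ref{coding} defines the maps $\pi_j$. They are injective with disjoint images, because the $O_e$ are disjoint. This proves (2) and the first assertion of (1).

The function $\ell(w(x))$ does not increase along orbits. So it is constant along a periodic orbit, and along almost every two-sided orbit for the natural extension of an invariant measure. By Lemma \ref{mono} and the uniqueness in Proposition \ref{coding}, such orbits lie in some $\pi_j(S_j)$. This proves (3).

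The shift $S_j$ has an invariant measure of entropy $\log\rho_j$. Its image under $\pi_j$ is the natural extension of an invariant measure of $f_t$ with the same entropy. Together with \eqref{eq:upper}, this completes (1).

Now let $f$ be arbitrary, and apply the above to $g_2fg_1$ for $(g_1,g_2)\in\mathcal O$. By the implicit function theorem and compactness, $r_0$, $C_0$ and $\delta$ can be chosen locally constant in $(g_1,g_2)$. Thus each point of $\mathcal O$ has an open neighborhood $\mathcal O'$ and a number $\epsilon'>0$ such that, by \eqref{eq:conj}, the theorem holds for all
$$g=g_1tg_2,\qquad(g_1,g_2)\in\mathcal O',\quad\epsilon(t)<\epsilon'.$$
These elements form an open set. Let $\mathcal U$ be the union of all these open sets.

It remains to compute the density. Write the Cartan decomposition as $G=G_c\exp(\mathfrak a^+)G_c$, with $G_c$ maximal compact and $\exp(\mathfrak a^+)\subset T$. The ball of radius $R$ consists of the elements $g_1\exp(Y)g_2$ with $|Y|\le R$ for the Killing norm. The Haar measure is
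$$\prod_{\alpha>0}\sinh^2\alpha(Y)\;dg_1\,dY\,dg_2.$$
Put $\sigma=2\sum_{\alpha>0}\alpha$. For large $R$, the ball has measure at least $ce^{|\sigma|R}$ with $c>0$. The vector dual to $\sigma$ lies in the interior of $\mathfrak a^+$. So for fixed $\epsilon'>0$, the part of the ball where $\epsilon(\exp Y)\ge\epsilon'$ has measure $O(e^{c'R})$ with $c'<|\sigma|$.

Since $G_c$ is connected and Zariski dense in $G$, the set $\mathcal O$ has full measure in $G_c\times G_c$. It therefore contains compact subsets of $G_c\times G_c$ of measure arbitrarily close to $1$, and a single $\epsilon'$ works on each of them. Hence $\mathcal U$ has density one.\qed

\section{Passing from an open set to almost all twists}

\subsection{Algebraic stability}\label{sec:stable}
Fix $n$. By generic flatness, the class of the graph of $f_g^n$ is constant for $g$ in a dense Zariski open subset of $G$. This subset meets $\mathcal U$, so $(f_g^n)^*=(f^*)^n$ on it. This proves Theorem \ref{main2}(1).

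In the rest of this section we assume the hypothesis of Theorem \ref{main2}(2). Note that $l\ge1$, since $\rho_0=1\le\rho_k$. By \eqref{eq:conj}, we may also assume that $f$ is in general position.

\subsection{Orbits between linear sections}
Let $L$ be the intersection of $X$ with $k-l$ hyperplanes, and let $\theta=(\theta_1,\dots,\theta_l)$ be a tuple of linear forms on $\C^{N+1}$. Let $Z_n(g,\theta)$ be the set of orbits $(x_0,\dots,x_n)$ of $f_g$ such that
$$x_0\in L,\qquad x_0,\dots,x_{n-1}\notin H,\qquad\theta(x_n)=0.$$
By Bertini's theorem and \S\ref{sec:stable}, over a dense Zariski open set of triples $(L,g,\theta)$ these sets form a finite \'etale cover of degree
$$\Delta_n=\langle\omega^l,(f_*)^n[L]\rangle.$$
We fix a very general $L$, so that for every $n$ the same holds over a dense Zariski open set of pairs $(g,\theta)$. This $L$ is smooth and irreducible of dimension $l$. Powers of $\omega$ have positive coefficients in the Schubert bases. Hence
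\begin{equation}\label{eq:Delta}
\Delta_n\asymp\|M_l^n\|\asymp\rho^n.
\end{equation}

\begin{lemma}\label{away}
There are $c>0$ and a nonempty open set of pairs $(g,\theta)$ on which every orbit in $Z_n(g,\theta)$, $n\ge2$, satisfies $\|P(x_i)\|\ge c$ for $0\le i<n$.
\end{lemma}

\begin{proof}
Let $L'$ be a general linear section of $X$ of codimension $l$. We apply \eqref{eq:gp} with $X_v=X$ or $X^w=X$, and cut by the general hyperplanes defining $L$ or $L'$. By compactness, we obtain the following for small $\delta$ and $c$, and all $(x,y)\in\Gamma$.

(b) If $x\in L$ and $\dist(y,X^w)<\delta$, then $\ell(w)\le l$, and equality implies $\|P(x)\|\ge c$.

(c) If $\dist(x,X_v)<\delta$ and $\dist(y,L')<\delta$, then $\ell(v)\ge l$, and equality implies $\|P(x)\|\ge c$.

We may assume that (a) also holds and that $\|P\|\ge c$ on every $O_e$. Consider the pairs $(g,\theta)$ such that $g$ is $\delta$-contracting and $g^{-1}(X\cap\{\theta=0\})$ lies in the $\delta$-neighborhood of $L'$. They form an open set, which is nonempty by Lemma \ref{diag}.

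For an orbit in $Z_n(g,\theta)$, properties (b), (c) and Lemma \ref{mono} give
$$l\ge\ell(w(x_1))\ge\dots\ge\ell(w(x_{n-1}))\ge l.$$
So equality holds throughout, and the same three statements give the bound.
\end{proof}

\subsection{A degree estimate}
We identify the big cell of $G$ with a Zariski open subset of an affine space. Let $p=\deg P$, and let $\theta_0$ be one more linear form. Define
$$R_n(g,\theta,\theta_0)=\prod_{(x_i)\in Z_n(g,\theta)}\ \prod_{i=0}^{n-1}\frac{P(x_i)}{\theta_0(x_i)^p}.$$
This is a nonzero rational function on an affine space. Its degree is the larger of the degrees of its numerator and denominator in lowest terms.

\begin{proposition}\label{degree}
We have $\deg R_n=O(n\Delta_n)$.
\end{proposition}

\begin{proof}
Restrict to a general line $\PP^1$ of parameters. Let $\mathcal Y\subset\PP^1\times X^{n+1}$ be the closure of the \'etale cover formed by the sets $Z_n$. It is a curve of degree $\Delta_n$ over $\PP^1$. Let $h$ be the class of a point of $\PP^1$, and $\omega_i$ the hyperplane class of the $i$-th copy of $X$. The function $P(x_i)/\theta_0(x_i)^p$ has at most $p\,\mathcal Y\cdot(\omega_i+h)$ poles on the normalization of $\mathcal Y$. Taking norms,
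$$\deg R_n\le p\sum_{i=0}^{n-1}(\mathcal Y\cdot\omega_i+\Delta_n).$$
By \eqref{eq:Delta}, it is enough to show that $\mathcal Y\cdot\omega_i=O(\rho^n)$ uniformly in $i$.

Let $\tilde\Gamma\subset\PP^1\times X\times X$ be the closure of the family of graphs of the $f_g$. Its class is $[\Gamma]+h\gamma$, where $\gamma\in H^{2k-2}(X\times X)$ depends neither on $n$ nor on the general line. As a correspondence, $\gamma$ raises the dimension of cycles by one.

Cut $\mathcal Y$ by a general hyperplane in the variable $x_i$. We get $\mathcal Y\cdot\omega_i$ distinct points, all in the \'etale part of $\mathcal Y$. Near such a point, $\mathcal Y$ is defined by the conditions that $x_0\in L$, that each $(x_m,x_{m+1})$ lies in $\tilde\Gamma$, and that $\theta(x_n)=0$. So Lemma \ref{bezout} gives
$$\mathcal Y\cdot\omega_i\le\omega_i\,\omega_0^{k-l}(\omega_n+h)^l\prod_{m=0}^{n-1}\big([\Gamma]+h\gamma\big)_{m,m+1}.$$
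A nonzero term of this product contains $h$ exactly once. It is computed by pushing $[L]$ forward step by step and cutting by a hyperplane at time $i$. Up to a fixed constant, the terms are bounded by
$$\begin{array}{ll}
\|M_l^m\|\,\|M_{l+1}^{i-m-1}\|\,\|M_l^{n-i}\| & \text{if $h$ comes from a step $m<i$},\\[3pt]
\|M_l^i\|\,\|M_{l-1}^{m-i}\|\,\|M_l^{n-m-1}\| & \text{if $h$ comes from a step $m\ge i$},\\[3pt]
\|M_l^i\|\,\|M_{l-1}^{n-i}\| & \text{if $h$ comes from $\theta$}.
\end{array}$$
The first kind vanishes if $l=k$. By hypothesis, $\|M_l^a\|=O(\rho^a)$ and $\|M_{l\pm1}^a\|=O((\beta\rho)^a)$ for some $\beta<1$. So the sum of all terms is $O(\rho^n\sum_a\beta^a)=O(\rho^n)$.
\end{proof}

\subsection{Distance to the singularities}
Let $d\theta$ and $d\theta_0$ be the uniform probability measures on products of unit balls of linear forms. For very general $g$, Crofton's formula identifies the measure $(f_g^n)^*\omega^l|_L$ with the $d\theta$-average of the counting measures on the initial points of $Z_n(g,\theta)$. Thus
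\begin{equation}\label{eq:measures}
\nu_n=\frac{(f_g^n)^*\omega^l|_L}{\Delta_n},\qquad
\mu_n=\frac1n\sum_{i=0}^{n-1}(f_g^i)_*\nu_n
\end{equation}
are probability measures, and $\mu_n(H)=0$.

\begin{proposition}\label{bounded}
For $g$ outside a pluripolar subset of $G$,
$$\limsup_{n\to\infty}\int\log\|P\|\,d\mu_n>-\infty.$$
\end{proposition}

\begin{proof}
We may discard countably many proper subvarieties of $G$. The average of $\log|\theta_0(x)|$ does not depend on the unit vector $x$. So there is a constant $c_1$ with
\begin{equation}\label{eq:average}
\int\log\|P\|\,d\mu_n=\frac1{n\Delta_n}\int\log|R_n(g,\theta,\theta_0)|\,d\theta\,d\theta_0+c_1.
\end{equation}

By Lemma \ref{away}, there is a closed ball $\mathbb B$ in the parameter space on which $\log|R_n|\ge-Cn\Delta_n$ at general points, for all $n\ge2$. Write $R_n=c_n'Q_n/Q_n'$, where $c_n'$ is a scalar and $Q_n,Q_n'$ are coprime polynomials of sup norm $1$ on $\mathbb B$. Evaluating near a maximum of $|Q_n'|$ gives $\log|c_n'|\ge-Cn\Delta_n$.

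By Proposition \ref{degree} and the Bernstein--Walsh inequality, the plurisubharmonic functions
$$u_n=\frac{\log|Q_n|}{n\Delta_n},\qquad u_n'=\frac{\log|Q_n'|}{n\Delta_n}$$
are locally bounded above, uniformly in $n$. Therefore the right side of \eqref{eq:average} is at least $v_n(g)-C(g)$, where
$$v_n(g)=\int u_n(g,\theta,\theta_0)\,d\theta\,d\theta_0.$$

As $\sup_{\mathbb B}u_n=0$, the sequence $(u_n)$ is bounded in $L^1_{\mathrm{loc}}$. So the $v_n$ are plurisubharmonic, locally uniformly bounded above and bounded in $L^1_{\mathrm{loc}}$. By Fatou's lemma, $v=\limsup v_n$ is finite almost everywhere. Its upper semicontinuous regularization is thus plurisubharmonic and not identically $-\infty$. By Bedford--Taylor \cite{BT}, it equals $v$ outside a pluripolar set. Hence $\{v=-\infty\}$ is pluripolar.
\end{proof}

\section{Measures of maximal entropy}

Fix $g$ for which \eqref{eq:measures} defines probability measures, and write $\phi=f_g$. In this section $F$ denotes a polynomial lift of $\phi$, scaled so that $\|F\|\le1$ on $\PP^N$.

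We combine Yomdin's volume estimate with Misiurewicz's argument \cite{Mi}, following \cite{BS} and \cite{dTV}. The difference is that near the indeterminacy set we apply Theorem \ref{yomdin} to the numerator and denominator of $\phi$ before dividing. A close visit then costs only a small power of the inverse distance.

\begin{proposition}\label{criterion}
Suppose that along a subsequence, $\mu_n$ converges to $\mu$ and $\int\log\|P\|\,d\mu_n$ is bounded below. Then $\mu$ is invariant, $\log\|P\|\in L^1(\mu)$, and $h_\mu(\phi)\ge\log\rho$.
\end{proposition}

\begin{proof}
We take $n$ in the subsequence. As $\log\|P\|$ is upper semicontinuous, it is $\mu$-integrable. So $\mu(H)=0$ and $\phi$ is continuous $\mu$-almost everywhere. Since $\phi_*\mu_n-\mu_n\to0$, the measure $\mu$ is invariant.

Put $\kappa(x)=\lfloor-\log\|F(x)\|\rfloor\ge0$. By \eqref{eq:PF},
\begin{equation}\label{eq:kappa}
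\int\kappa\,d\mu_n\le C.
\end{equation}
We will choose integers $r\ge2$, $m$, $K$ and a number $0<\delta<1$, in this order. Constants $C$ depend on none of them, and constants $C_r\ge2$ depend only on $r$.

For $x\in\PP^N$, choose unitary coordinates in which $x=[1:0]$, and put $\chi_x([1:z])=z/\delta\in\C^N$. Let $\mathcal P$ be a finite partition of $X$ with $\mu$-null boundaries, such that $|\chi_x(y)|\le1$ whenever $x$ and $y$ lie in the same atom. Write $\mathcal P^n=\bigvee_{i=0}^{n-1}\phi^{-i}\mathcal P$. Let $\hat\kappa$ equal $\kappa$ where $\kappa>K$, and $0$ elsewhere. Let $\mathcal Q^n$ be the countable partition by the values of $\hat\kappa\circ\phi^i$ for $0\le i<n$. We restrict these partitions to points whose orbits avoid $H$.

Let $S$ be the intersection of $L$ with an atom of $\mathcal P^{n+1}\vee\mathcal Q^n$. Fix $x\in S$ and put
$$x_i=\phi^i(x),\qquad\kappa_i=\kappa(x_i),\qquad z_i=\chi_{x_i}\circ\phi^i.$$
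On $S$ we have $|z_i|\le1$ for $i\le n$. If $\delta$ is small in terms of $K$, we also have $|\kappa\circ\phi^i-\kappa_i|\le1$ on $S$ for $i<n$.

An \emph{$i$-chart} is a $C^r$ map $\sigma:[0,1]^{2l}\to L$ whose image meets $S$, such that $F$ does not vanish during the first $i$ steps, $z_i\circ\sigma$ is defined, and $\|z_i\circ\sigma\|_r\le1$. Then $z_i\circ\sigma$ takes values in a ball $\mathbb B'$ of fixed radius. Let $N_i$ be the least number of $i$-charts covering $S$. The number $N_0$ is bounded in terms of $r$ and $\delta$.

We first claim that

(d) $N_{i+1}\le C_r\,e^{2l\kappa_i/r}N_i$.

Write $F=(F_0,F')$ in the unitary coordinates at $x_i$ and $x_{i+1}$, and put
$$u_0(z)=e^{\kappa_i}F_0(1,\delta z),\qquad u'(z)=\delta^{-1}e^{\kappa_i}F'(1,\delta z),\qquad u=(u_0,u').$$
Then $z_{i+1}=(u'/u_0)\circ z_i$. On $z_i(S)$ we have $|u'|\le|u_0|$ and $C^{-1}\le|u_0|\le C$. Each derivative in $z$ brings a factor $\delta$, so $\|u\|_r\le C_re^{\kappa_i}$ on $\mathbb B'$.

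Given an $i$-chart $\sigma$, apply Theorem \ref{yomdin} to a fixed multiple of $u\circ z_i\circ\sigma$. This covers $\sigma^{-1}(S)$ by at most $C_re^{2l\kappa_i/r}$ pieces on which $u$ has bounded $C^r$ norm. Subdivide each piece into a bounded number of cubes, and discard those which miss $S$. On the remaining cubes $|u_0|\ge(2C)^{-1}$, so $u'/u_0$ has $C^r$ norm at most $C_r$. One more subdivision gives $(i+1)$-charts. This proves (d).

Next we claim that if $\delta$ is small in terms of $r$, $m$ and $K$, then

(e) If $\kappa_i,\dots,\kappa_{i+m-1}\le K$, then $N_{i+m}\le C_r\prod_{a=i}^{i+m-1}(Ce^{\kappa_a})^{2l/r}N_i$.

Indeed, $z_{i+m}=\Psi\circ z_i$ with $\Psi(z)=\delta^{-1}\Psi_1(\delta z)$. Here $\Psi_1$ is the $m$-th iterate of the self-map of $\PP^N$ defined by $F$, read in unitary affine charts. It is holomorphic and bounded on a ball whose radius depends only on $m$ and $K$. Hence for small $\delta$, on $\mathbb B'$,
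$$\|\Psi\|_r\le1+\|d\Psi_1(0)\|\le\prod_{a=i}^{i+m-1}Ce^{\kappa_a}.$$
Now (e) follows from Theorem \ref{yomdin} applied to $\Psi\circ z_i\circ\sigma$.

Divide $[0,n)$ into blocks of length $m$ and a shorter remainder. At most $K^{-1}\sum_i\kappa_i$ blocks contain an index with $\kappa_i>K$. Use (d) at every step of these blocks and of the remainder, and use (e) on the other blocks. We get
$$\log N_n\le\log N_0+\Big(\frac nm+m+\frac mK\sum_{i<n}\kappa_i\Big)\log C_r+\frac Cr\sum_{i<n}(1+\kappa_i).$$
Choose $m\ge r\log C_r$. Then choose $K\ge rm\log C_r$ so large that $\sum_{a>K}e^{-a/r}\le1/r$, and finally choose $\delta$.

On an $n$-chart, $(\phi^n)^*\omega^l$ has bounded total variation. By the area formula, $\Delta_n\nu_n(S)\le CN_n$. With \eqref{eq:Delta}, this gives
$$-\log\nu_n(S)\ge n\log\rho-\frac Cr\sum_{i<n}\big(1+\kappa(\phi^ix)\big)-O(1),$$
where $O(1)$ is independent of $n$, $S$ and $x\in S$. We integrate over $x$ and use \eqref{eq:kappa}:
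$$H_{\nu_n}(\mathcal P^{n+1}\vee\mathcal Q^n)\ge n\log\rho-\frac{Cn}r-O(1).$$
On the other hand, Gibbs' inequality with the weights $e^{-a/r}$ gives
$$H_{\nu_n}(\mathcal Q^n)\le\sum_{i<n}\Big(\frac1r\int\hat\kappa\circ\phi^i\,d\nu_n+\log\Big(1+\sum_{a>K}e^{-a/r}\Big)\Big)\le\frac{Cn}r.$$
Therefore $H_{\nu_n}(\mathcal P^n)\ge n(\log\rho-C/r)-O(1)$.

For $1\le q<n$, Misiurewicz's inequality \cite{Mi} states that
$$\frac1qH_{\mu_n}(\mathcal P^q)\ge\frac1nH_{\nu_n}(\mathcal P^n)-\frac{2q}n\log\#\mathcal P.$$
The orbit of $\mu$-almost every point avoids $H$ and the boundaries of $\mathcal P$. So $H_{\mu_n}(\mathcal P^q)\to H_\mu(\mathcal P^q)$. Letting $n\to\infty$ and then $q\to\infty$, we obtain $h_\mu(\phi)\ge\log\rho-C/r$. Since $r$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Part (1) was proved in \S\ref{sec:stable}. For (2), take $g$ outside the exceptional sets of part (1) and Proposition \ref{bounded}. Their union is pluripolar. Then $\lambda_j(f_g)=\rho_j$ for all $j$, and some subsequence of $(\mu_n)$ satisfies the hypothesis of Proposition \ref{criterion}. By \eqref{eq:upper}, its limit has entropy exactly $\log\rho=\htop(f_g)$.

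Again by \eqref{eq:upper}, almost every ergodic component of the limit has entropy $\log\rho$. Almost every component also integrates $\log\|P\|$, and hence $\log\dist(\cdot,H)$ by \eqref{eq:PF}. Let $\mu$ be a component with both properties. As $H$ contains the indeterminacy and critical sets of $f_g$, Theorem \ref{dethelin} shows that $\mu$ is hyperbolic with $l$ positive exponents.\qed

\end{document}
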